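\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rt}{\operatorname{rt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}

\title{Asymptotic routing number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the leading constant of the routing number of random graphs, in the model of routing via matchings of Alon, Chung and Graham. If $d=np$ is above the connectivity threshold and $d=n^{o(1)}$, then with high probability the routing number of $\mathcal G(n,p)$ is $(2+o(1))\log_d n$, which is asymptotically twice the diameter. For $d=n^\alpha$ we determine it up to an absolute additive constant. For the random $d$-regular graph we obtain $(2+o_d(1))\log_d n$. These values match a counting bound that holds for every graph of average degree $d$. Earlier results, due to Horn and Purcilly and to Nenadov, gave the order of magnitude for regular spectral expanders.
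\end{abstract}

\section{Introduction}

\emph{Routing via matchings} is a basic model of parallel rearrangement on a network, introduced by Alon, Chung and Graham~\cite{ACG94}. Every vertex $v$ of a connected graph $G$ carries a pebble with destination $\pi(v)$, where $\pi$ is a permutation of the vertices. In one round we choose a matching of $G$ and exchange the two pebbles on each of its edges. The \emph{routing number} $\rt(G)$ is the least number of rounds that suffices for every $\pi$.

We find the asymptotic value of this parameter for the binomial random graph, starting from the threshold at which it becomes finite.

\begin{theorem}\label{thm-gnp}
Let $p=p(n)$ satisfy $np-\log n\to\infty$, and put $d=np$. For every fixed $\eps>0$, with high probability $G_n\sim\mathcal G(n,p)$ satisfies
\[
(2-\eps)\log_d n\le \rt(G_n)\le(2+\eps)\log_d n+40\,.
\]
In particular, if $d=n^{o(1)}$, then $\rt(G_n)/\log_d n\to2$ in probability.
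\end{theorem}

When $d=n^\alpha$ for a fixed $\alpha\in(0,1)$, the theorem gives $2/\alpha\le\rt(G_n)\le2/\alpha+40$ with high probability. The constant $2$ also appears in bounded degree.

\begin{theorem}\label{thm-reg}
For every $\eps>0$ there is $d_0$ such that, for every fixed $d\ge d_0$, a uniformly random $d$-regular graph $G_n$ on $n$ vertices (with $dn$ even) satisfies with high probability
\[
(2-\eps)\log_d n\le \rt(G_n)\le(2+\eps)\log_d n\,.
\]
\end{theorem}

The lower bounds use only the number of edges (Lemma~\ref{lem-count}). Hence, as $d\to\infty$, no graph of average degree $d$ routes faster than a random regular graph by more than a factor $1+o_d(1)$.

\subsection{Background and related work}

Alon, Chung and Graham~\cite{ACG94} bounded the routing number of complete graphs, trees, hypercubes and Cartesian products, and Zhang~\cite{Zha99} found the asymptotic worst case for trees. The parameter also measures the depth needed to move qubits by swap gates~\cite{BCGS23}, and it serves as an input to bounds for multi-agent path finding~\cite{MY26}.

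Previous bounds for random graphs come from spectral expansion. Let $G$ be a $d$-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $\lambda$. It was shown in~\cite{ACG94} that
\[
\rt(G)=O\Big(\frac{d^2}{(d-\lambda)^2}\log^2n\Big)\,.
\]
Horn and Purcilly~\cite{HP20} proved that $\rt(G)$ is bounded when $d\ge n^\alpha$ and $\lambda=O(\sqrt d)$. Nenadov~\cite{Nen23}, resolving a problem from~\cite{ACG94}, proved that for large $d$ and $\lambda<d/72$,
\[
\rt(G)\le\frac{C\log n}{\log(d/\lambda)}\,,
\]
where $C$ is an unspecified absolute constant. This is the work closest to ours. It shows that the routing number of a random regular graph of large degree has order $\log_d n$, but it leaves the leading constant open. For comparison, the diameter is $(1+o(1))\log_d n$ for $\mathcal G(n,p)$ in the range of Theorem~\ref{thm-gnp} with $d=n^{o(1)}$~\cite{CL01}, and $(1+o(1))\log_{d-1}n$ for random regular graphs~\cite{BF82}.

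A related result for switching networks is due to Pippenger and Yao~\cite{PY82}. They showed by a random construction that rearrangeable networks of fixed depth can meet their counting bound up to logarithmic factors. In that setting the intermediate vertices are empty. Here every vertex is occupied, so each step of one pebble forces a step of another.

\subsection{Proof strategy}

A graph of average degree $d$ has at most $(ed)^{n/2}$ matchings, so about $2\log_dn$ rounds are needed to produce $n!$ permutations. The method of~\cite{ACG94,Nen23} writes $\pi$ as a product of two involutions, and realizes involutions by sequences of matchings that read the same in both directions. Half of the matchings in such a sequence are repeats, so that method cannot do better than about $4\log_dn$. We use it only for a small fraction of the pebbles.

The other pebbles are routed in two periods, each of about $\log_d n$ rounds. We arrange them in generations. Each generation \emph{leads} in one period: it moves where it wishes by swapping with the next generation. In the other period it is moved passively by the previous generation. Since we plan the generations in order, the passive motion is known in advance and can be compensated for. A small surplus of time lets the generations shrink geometrically. The last generation, which never leads, is therefore small.

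This leaves a small set $B$ of misplaced pebbles, and no time to route them afterwards. We correct them during the same two periods, using a reservoir $R$ of vertices that the generations do not touch. In each period we can apply an arbitrary involution to $R$, and between the periods we can exchange $B$ with a part of $R$. These operations suffice if the error permutation has a suitable cycle structure. We create that structure in a short preliminary phase.

Three ideas come from earlier work. The use of two involutions, and of swaps along a path that are later undone, is from~\cite{ACG94}. We keep paths disjoint in each round by means of the nonblocking lemma of Feldman, Friedman and Pippenger~\cite{FFP88}, as Nenadov does in~\cite{Nen23}; he attributes the underlying technique of growing a tree and keeping one branch to Johannsen. Finally, expansion provides paths of nearly optimal length only to most targets. To reach all targets we grow a small neighborhood and then sprinkle reserved random edges, a device used by Du, Gong, Li and Zhu~\cite{DGLZ25} to pass from typical distances to the diameter. Here the sprinkling has to succeed simultaneously for all permutations and all partial routings.

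\subsection{Precise definitions and notation}

Permutations are composed from right to left. A \emph{round} is the product of the transpositions along a matching, which may be empty. A permutation is \emph{realized in $t$ rounds} if it is a product of $t$ rounds. It is realized \emph{inside} a set $X$ if all the edges used lie in $X$. Reversing the rounds realizes the inverse, and permutations realized inside disjoint sets can be realized in parallel. We count the identity as an involution, and abbreviate ``with high probability'' to w.h.p.

For a graph $H$ on a set $V$, let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $xy\in E(H)$, and let $N(X)$ be the set of vertices with a neighbor in $X$.

\begin{definition}
Let $|V|=n$, $2\le d\le n$ and $\kappa\ge1$. We call $H$ a \emph{$(d,\kappa)$-expander} if its maximum degree is at most $\kappa d$ and
\begin{equation}\label{eq-mixing}
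\Big|e(X,Y)-\frac dn|X||Y|\Big|\le\kappa\sqrt{d|X||Y|}\qquad\text{for all }X,Y\subset V\,.
\end{equation}
A set $X\subset V$ is \emph{$\gamma$-rich} if every vertex of $V$ has at least $\gamma d$ neighbors in $X$ in the graph $H$.
\end{definition}

\begin{definition}[Perturbed expander]\label{def-model}
Let $H$ be a $(d,\kappa)$-expander on $V$. Let $Z'\subset V$ be such that $|Z'|\le\sqrt n$ and $V\setminus Z'$ is $(1/\kappa)$-rich. Let $F$ be the union of $K$ independent uniformly random matchings, each with $\lfloor n/4\rfloor$ edges, in the complete graph on $V$. The graph $G$ is obtained from $H\cup F$ by attaching one new pendant vertex to each vertex of $Z'$. We write $Z$ for the set of pendant vertices and $V^+=V\cup Z$.
\end{definition}

The pendant vertices are needed only near the connectivity threshold. Both upper bounds follow from the next statement, which applies for instance to any Ramanujan graph of large degree with a bounded number of random matchings added.

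\begin{proposition}\label{prop-main}
For all $\eps>0$ and $\kappa\ge1$ there are $K$ and $d_0$ such that, if $d\ge d_0$, the graph $G$ of Definition~\ref{def-model} satisfies
\[
\mathbb P\big[\rt(G)\le(2+\eps)\log_dn+40\big]=1-o(1)\qquad\text{as }n\to\infty\,,
\]
uniformly in $d$, $H$ and $Z'$.
\end{proposition}

In Sections~\ref{sec-tools}--\ref{sec-repair} we work in this model. We fix an integer $q\ge8$ and set
\[
\delta=1/q\,,\qquad D=\lceil d^{1-\delta}\rceil\,,\qquad \nu=\log_Dn\,,\qquad \ell=\lceil2\delta\nu\rceil\,.
\]
Let $L$ be the least odd integer that is at least $\nu$, and put
\[
\Lambda=L+2\ell+2\,,\qquad T_0=2\lceil\delta(\Lambda+1)/2\rceil\,,\qquad T=\Lambda+1+T_0\,.
\]
Then $\Lambda$ is odd, $T$ is even, $1\le\nu\le\log_2n$, and
\begin{equation}\label{eq-param}
D^L\ge n\,,\qquad D^\ell\ge n^{2\delta}\,,\qquad \Lambda\le(1+4\delta)\nu+6\,,\qquad T\le(1+\delta)(\Lambda+1)+2\,.
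\end{equation}
The letter $\gamma$ always denotes a constant in $(0,1/4]$. Each lemma in these sections is asserted for large $n$, provided that $d$ and $K$ exceed bounds depending only on $q$, $\kappa$ and the constants in the lemma. In particular, the bound on $K$ never depends on $d$. Neighbors are taken in $H$, and all probabilities refer to $F$ unless stated otherwise.

\section{Expansion and sprinkling estimates}\label{sec-tools}

We begin with three standard consequences of~\eqref{eq-mixing}.

\begin{lemma}\label{lem-exp}
Let $S,X\subset V$.
\begin{enumerate}
\item[(a)] If $|S|,|X|\ge\gamma n$, then some edge of $H$ joins $S$ to $X$.
\item[(b)] If $|X|\ge\gamma n$, then all but at most $\gamma n$ vertices of $V$ have at least $\gamma d/2$ neighbors in $X$.
\item[(c)] If every vertex of $S$ has at least $\gamma d$ neighbors in $X$, then $|N(S)\cap X|\ge\min\{2D|S|,\gamma n/2\}$. In particular, a $\gamma$-rich set has at least $\gamma n/2$ vertices.
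\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $e(S,X)\ge\sqrt{|S||X|}\,(\gamma d-\kappa\sqrt d)>0$.

For (b), let $S$ be the set of exceptions. Then $e(S,X)\le d|S||X|/(2n)$, so~\eqref{eq-mixing} gives $|S||X|\le4\kappa^2n^2/d$. Thus $|S|\le4\kappa^2n/(\gamma d)\le\gamma n$.

For (c), let $Y=N(S)\cap X$ and suppose that $|Y|<\gamma n/2$. Then
\[
\gamma d|S|\le e(S,Y)\le\gamma d|S|/2+\kappa\sqrt{d|S||Y|}\,,
\]
whence $|Y|\ge\gamma^2d|S|/(4\kappa^2)\ge2D|S|$.
\end{proof}

The next lemma splits a rich set into rich subsets that a given permutation does not mix.

\begin{lemma}\label{lem-split}
Let $k$ be a constant, let $X$ be $\gamma$-rich, and let $\theta$ be a permutation of $V^+$. There are $\gamma/(2k^3)$-rich sets $X_1,\dots,X_k\subset X$ such that the $k$ sets $X_i\cup\theta(X_i)\cup\theta^{-1}(X_i)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Color $V^+$ independently and uniformly with $k$ colors. Let $X_i$ consist of those $x\in X$ for which $x$, $\theta(x)$ and $\theta^{-1}(x)$ all have color $i$. The disjointness is then automatic.

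For each $v\in V$ fix $\lceil\gamma d\rceil$ neighbors of $v$ in $X$. The number of them in $X_i$ has mean at least $\gamma d/k^3$. It depends on the colors of at most $3\lceil\gamma d\rceil$ vertices, each of which affects it by at most $3$. By the bounded differences inequality, it is below $\gamma d/(2k^3)$ with probability $e^{-\Omega(d)}$. The color of a given vertex enters at most $3k\kappa d$ of these bad events, so each bad event is mutually independent of all but $O(d^2)$ others. By the Lov\'asz local lemma, some coloring avoids them all.
\end{proof}

We use the following result in the form given in \cite[Lemma~2.2]{Nen23}.

\begin{proposition}[Proposition 1, \cite{FFP88}]\label{prop-ffp}
Let $a,D$ be positive integers. Consider a bipartite graph with classes $A,A'$ in which every $S\subset A$ with $|S|\le2a$ has at least $2D|S|$ neighbors. There is a family of edge sets, called safe, which contains $\emptyset$, is closed under taking subsets, and has the following property. If $E$ is safe, $|E|<Da$, and $x\in A$ lies in fewer than $D$ edges of $E$, then there is an edge $xy$ such that $y$ lies in no edge of $E$ and $E\cup\{xy\}$ is safe.
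\end{proposition}

A \emph{$\gamma$-track} of length $k$ is a sequence of $\gamma$-rich sets $X_1,\dots,X_k$ together with permutations $f_1,\dots,f_k$ of $V$. A \emph{thread} of the track is a sequence $(x_0,\dots,x_k)$ such that $x_0\in V$ and, for each $i\ge1$, the vertex $x_i$ lies in $X_i$ and is a neighbor of $f_i(x_{i-1})$. We call two sequences \emph{separated} if they differ in every coordinate.

\begin{lemma}\label{lem-grow}
Fix a $\gamma$-track of length $k$ and let $b=\lfloor\gamma n/20\rfloor$. One can declare certain families of pairwise separated threads to be safe, including the empty family, so that the following holds. Let $\cP$ be safe with $|\cP|\le b$, and let $S\subset V$ contain no first vertex of a thread of $\cP$. Then there are at least $\min\{b,D^k|S|\}$ vertices $w$ such that some thread from $S$ to $w$ can be added to $\cP$ with the family remaining safe.
\end{lemma}

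\begin{proof}
Let $\Gamma_i$ be the bipartite graph between a copy of $V$ and $X_i$ in which $x$ is joined to the neighbors of $f_i(x)$. By Lemma~\ref{lem-exp}(c), Proposition~\ref{prop-ffp} applies to $\Gamma_i$ with $a=\lfloor\gamma n/(8D)\rfloor$. Since $D=o(n)$, we have $Da\ge2b$. Declare a family of pairwise separated threads safe if, for each $i$, its pairs $(x_{i-1},x_i)$ form a safe set in $\Gamma_i$.

We construct sets $S_i$ of size $\min\{b,D^i|S|\}$, containing no $i$-th coordinate of a thread of $\cP$. Take $S_0\subset S$. Given $S_{i-1}$, apply Proposition~\ref{prop-ffp} repeatedly to add $\min\{b,D|S_{i-1}|\}$ edges to the safe set of $\cP$ in $\Gamma_i$, using at most $D$ edges at each vertex of $S_{i-1}$. This is allowed because there are fewer than $2b$ edges before each addition. Let $S_i$ be the set of new endpoints in $X_i$.

Tracing back from any $w\in S_k$ gives a thread that starts in $S$ and is separated from all threads of $\cP$. Adding it preserves safety, since subsets of safe edge sets are safe.
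\end{proof}

The randomness of $F$ enters only through the next lemma. A \emph{$\gamma$-test} consists of disjoint sets $W,Y\subset V$ with $|Y|\ge\gamma n$, together with sets $E_w\subset Y$ for $w\in W$ with $|E_w|\le n^{1-\delta}$. Its \emph{size} is $|W|$. It is \emph{passed} if $F$ has an edge $wy$ with $w\in W$ and $y\in Y\setminus E_w$.

\begin{lemma}\label{lem-sprinkle}
Let $C$ be a constant, and consider $\gamma$-tests that do not depend on $F$.
\begin{enumerate}
\item[(a)] A test of size $s\le\gamma n$ fails with probability at most $e^{-\gamma s/32}$.
\item[(b)] In any collection of at most $n^{Cn}$ tests of size at least $\gamma n$, w.h.p.\ every test is passed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be one of the $K$ matchings, and consider a test with $|W|\le\lceil\gamma n\rceil$. Perform $r=\lceil|W|/4\rceil$ steps. In each step choose an unexposed vertex $w\in W$, and expose it together with its partner in $M$, if it has one. Throughout, the rest of $M$ is a uniform matching with between $n/8$ and $n/4$ edges on at least $3n/4$ unexposed vertices. So a given pair of unexposed vertices belongs to $M$ with conditional probability in $[1/(4n),1/n]$. At least $\gamma n-r-n^{1-\delta}\ge\gamma n/2$ vertices of $Y\setminus E_w$ are unexposed. Hence each step finds a partner in $Y\setminus E_w$ with conditional probability at least $\gamma/8$. This proves (a).

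Put $k=\lceil\gamma^2n/64\rceil$, and let $W,Y$ be disjoint sets of size at least $\gamma n$. Apply the same exposure to $\lceil\gamma n\rceil$ vertices of $W$, with all $E_w$ empty. By the Chernoff bound, $M$ has fewer than $k$ edges between $W$ and $Y$ with probability at most $e^{-\gamma^2n/256}$. Let $\mathcal E$ be the event that, for all such $W$ and $Y$, at least half of the $K$ matchings have at least $k$ edges between $W$ and $Y$. For large $K$,
\[
\mathbb P[\mathcal E^c]\le4^n2^Ke^{-K\gamma^2n/512}=o(1)\,.
\]

Suppose that $\mathcal E$ holds and a given test of size at least $\gamma n$ fails. Then at least $K/2$ of the matchings each contain $k$ of the pairs $wy$ with $y\in E_w$, and there are at most $n^{2-\delta}$ such pairs. A matching contains $k$ prescribed edges with probability at most $n^{-k}$, by the conditional bound above. So it contains $k$ of these pairs with probability at most $(en^{1-\delta}/k)^k\le n^{-\delta k/2}$. Therefore
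\[
\mathbb P[\mathcal E\text{ holds and the test fails}]\le2^Kn^{-K\delta\gamma^2n/256}\,.
\]
Part (b) follows by a union bound once $K>256(C+1)/(\delta\gamma^2)$.
\end{proof}

\section{Routing all but a few pebbles}\label{sec-bulk}

The aim of this section is Lemma~\ref{lem-bulk}, which delivers most pebbles in $2T+2$ rounds while keeping certain sets idle. We first show that two rounds bring most pebbles to the correct part of a partition.

\begin{lemma}\label{lem-sort}
Let $m$ and $\zeta\in(0,1)$ be constants, and partition $V^+$ into $m$ parts. For every permutation $\pi$ of $V^+$ there is a permutation $\sigma$, realized in two rounds, such that $\sigma(x)$ and $\pi(x)$ lie in the same part for all but at most $\zeta n$ vertices $x$.
\end{lemma}

\begin{proof}
Put $\gamma=\zeta/(6m^2)$. For permutations $f$ and $g$, let $\Delta(f,g)$ be the number of $x$ for which $f(x)$ and $g(x)$ lie in different parts. Call the other $x$ good. We claim that for every involution $\iota$ there is a round $\mu$ with
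\begin{equation}\label{eq-sort}
\Delta(\mu f,\iota g)\le2\Delta(f,g)+2m^2\gamma n\,.
\end{equation}
For $i<j$, consider the pairs $(x,y)$ of good vertices such that $\iota$ exchanges $g(x)$ and $g(y)$, with $g(x)$ in part $i$ and $g(y)$ in part $j$. The vertices $f(x)$ and the vertices $f(y)$ form two disjoint sets of equal size. Take a maximal matching of $H$ between these sets. By Lemma~\ref{lem-exp}(a) and $|Z|\le\gamma n$, it misses fewer than $2\gamma n$ vertices on each side. The sets for different $(i,j)$ are disjoint, so these matchings together define a round $\mu$. A vertex $x$ is good for $(\mu f,\iota g)$ unless $x$ or its partner $g^{-1}\iota g(x)$ was not good, or $f(x)$ was missed. This gives~\eqref{eq-sort}.

A cycle $c_i\mapsto c_{i+1}$ is the product of the reflections $c_i\mapsto c_{-i}$ and $c_i\mapsto c_{1-i}$, so $\pi$ is a product of two involutions. Apply~\eqref{eq-sort} twice, starting from $f=g=\mathrm{id}$.
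\end{proof}

The next lemma supplies the routes of the leading pebbles. It is important that these routes may fill almost all of each layer.

\begin{lemma}\label{lem-dense}
W.h.p.\ the following holds whenever $\Lambda\le k\le T$. Let $A_0,\dots,A_k\subset V$ have a common size $N$, with $A_{k-1}\cap A_k=\emptyset$, and let $f:A_0\to A_k$ be a bijection. Then there are at least $N-2\gamma n$ pairwise separated walks $(x_0,\dots,x_k)$ in $H\cup F$ with $x_i\in A_i$ for all $i$ and $x_k=f(x_0)$.
\end{lemma}

\begin{proof}
Consider a maximal family of such walks, and remove its $i$-th coordinates from $A_i$ to obtain a set $X_i$. Then $f$ maps $X_0$ onto $X_k$. It therefore suffices to show that w.h.p.\ at least one such walk exists for every choice of sets $X_0,\dots,X_k$ of size at least $2\gamma n$ with $X_{k-1}\cap X_k=\emptyset$, and every bijection $f:X_0\to X_k$. There are $n^{O(n)}$ choices, since $T=O(\log n)$. To each we attach a $\gamma$-test.

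Let $j=k-\ell-2\ge L$, and set $X_j'=X_j$ and $X'_{j+1}=X_{j+1}$. For $i=j-1,\dots,0$, let $X_i'$ consist of the vertices of $X_i$ with at least $\gamma d/2$ neighbors in $X'_{i+1}$. For $i=j+2,\dots,k-1$, let $X'_i$ consist of the vertices of $X_i$ with at least $\gamma d/2$ neighbors in $X'_{i-1}$. By Lemma~\ref{lem-exp}(b) and induction, all these sets have at least $\gamma n$ vertices.

By Lemma~\ref{lem-exp}(c) and~\eqref{eq-param}, walks in $H$ through the successive layers lead from any $u\in X_0'$ to at least $\gamma n/4$ vertices of $X_j$. In the same way, any set $E\subset X'_{k-1}$ with $|E|\ge n^{1-\delta}$ leads in $\ell$ backward steps to at least $\gamma n/4$ vertices of $X_{j+1}$. These two sets are joined by an edge, by Lemma~\ref{lem-exp}(a). Consequently, fewer than $n^{1-\delta}$ vertices of $X'_{k-1}$ cannot be reached from $u$. Call the set of these vertices $E_{f(u)}$, and take $W=f(X_0')$ and $Y=X'_{k-1}$.

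This is a $\gamma$-test of size at least $\gamma n$, defined without reference to $F$. If it is passed, the required walk exists. Lemma~\ref{lem-sprinkle}(b) completes the proof.
\end{proof}

\begin{lemma}\label{lem-bulk}
Let $\eta\in(0,1)$ be a constant, and let $R,U_1,U_2\subset V$ be disjoint sets, each of size at most $\delta n/8$. W.h.p., for every permutation $\pi$ of $V^+$ there are permutations $\sigma,\varphi_1,\varphi_2$ such that:
\begin{enumerate}
\item[(i)] $\sigma$ is realized in two rounds;
\item[(ii)] $\varphi_i$ is realized in $T$ rounds inside $V\setminus(R\cup U_i)$, for $i=1,2$;
\item[(iii)] $\pi\sigma^{-1}(x)=\varphi_2\varphi_1(x)$ for all but at most $\eta n$ vertices $x\in V^+\setminus R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g_*$ with $(q/(q+1))^{g_*}\le\eta/4$, and put $\xi=\eta/(4q+8)$. We partition all but boundedly many vertices of $V\setminus R$ into $m$ \emph{blocks} of a common size $N\ge n/(2m)$. The blocks form two families, indexed by $c\in\{1,2\}$. Each family has generations $g=0,\dots,g_*$, and generation $g$ consists of $(q+1)^{g_*-g}q^g$ blocks. This determines the constant $m$. Write $V_{c,g}$ for the union of the blocks of generation $g$ in family $c$. Generation $0$ contains at least a fraction $1/(q+1)$ of its family, so $|V_{c,0}|\ge n/(4q+4)\ge\delta n/8$. We may thus arrange that $U_c\subset V_{c,0}$.

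Assume the conclusion of Lemma~\ref{lem-dense} with $\gamma=\xi/(4m)$, so that $2\gamma n\le\xi N$. Call a permutation \emph{block-preserving} if it maps each block in its domain to itself.

We first claim the following. For $g<g_*$ and every block-preserving permutation $f$ of $V_{c,g}$, there is a permutation $\psi$, realized in $T$ rounds inside $V_{c,g}\cup V_{c,g+1}$, such that:
\begin{itemize}
\item $\psi$ agrees with $f$ on all but at most $\xi N$ vertices of each block of $V_{c,g}$;
\item $\psi$ maps all but at most $(q+1)\xi N$ vertices of each block of $V_{c,g+1}$ into that block.
\end{itemize}
To prove this, divide the blocks of the two generations into groups. Each group has $q+1$ blocks $A_0,\dots,A_q$ of generation $g$ and $q$ blocks $A'_1,\dots,A'_q$ of generation $g+1$. The groups will work in parallel. Since $T$ is even and $T\le(q+1)T_0$, we can cut the $T$ rounds into consecutive intervals $J_0,\dots,J_q$ of even lengths at most $T_0$, some possibly empty. During $J_j$ the block $A_j$ rests, and each other block $A_i$ is paired with $A'_{i-j}$, where the index is read modulo $q+1$.

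The block $A_i$ is active in $k$ rounds, where $\Lambda\le T-T_0\le k\le T$. Form a sequence of $k+1$ layers that starts with $A_i$ and, over these rounds, alternates between the current partner of $A_i$ and $A_i$ itself. Lemma~\ref{lem-dense} gives at least $(1-\xi)N$ separated walks through these layers, each going from some $x\in A_i$ to $f(x)$. In each active round of $A_i$, swap along the next edges of these walks. The edges used in a round form a matching, and the pebbles at the starts of the walks follow them. This gives the first property.

During one interval, a pair of blocks exchanges no pebbles with other blocks. At least $(1-\xi)N$ pebbles are in $A_i$ at both ends of the interval. So at most $\xi N$ of the pebbles that begin the interval in the partner block end it outside that block. Summing over the $q+1$ intervals gives the second property, and the claim is proved.

Now apply Lemma~\ref{lem-sort} with $\zeta=\eta/4$ to the partition formed by the blocks and the remainder of $V^+$. This gives $\sigma$. There is a block-preserving permutation $\pi^*$ of the union of the blocks that differs from $\pi\sigma^{-1}$ on at most $\eta n/4$ vertices of this union.

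For $g<g_*$, say that $V_{c,g}$ \emph{leads} in period $1$ if $c+g$ is even, and in period $2$ otherwise. Fix $c$. We choose permutations $\psi_{c,0},\psi_{c,1},\dots,\psi_{c,g_*-1}$ in this order, with the convention $\psi_{c,-1}=\mathrm{id}$. Given $\psi_{c,g-1}$, the second property provides a block-preserving permutation $\chi$ of $V_{c,g}$ that differs from $\psi_{c,g-1}$ on at most $(q+1)\xi|V_{c,g}|$ vertices of $V_{c,g}$. Let $\psi_{c,g}$ be given by the claim for
\[
f=\begin{cases}\chi^{-1}\pi^*&\text{if $V_{c,g}$ leads in period $1$,}\\ \pi^*\chi^{-1}&\text{if $V_{c,g}$ leads in period $2$.}\end{cases}
\]
Let $\varphi_i$ be the product of those $\psi_{c,g}$ for which $V_{c,g}$ leads in period $i$. Its factors are realized inside disjoint sets, and these sets avoid $R$ and $V_{i,0}$. Hence (ii) holds.

On $V_{c,g}$, the permutation of the period in which this set leads agrees with $\psi_{c,g}$, and that of the other period agrees with $\psi_{c,g-1}$. By the choice of $f$, it follows that $\varphi_2\varphi_1=\pi^*$ on all but at most $(q+2)\xi|V_{c,g}|$ vertices of $V_{c,g}$, for each $g<g_*$. The two last generations contain at most $\eta n/4$ vertices in total. So the number of exceptions in (iii) is at most
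\[
\eta n/4+(q+2)\xi n+\eta n/4+|Z|+O(1)\le\eta n\,.\qedhere
\]
\end{proof}

\section{Repair of the remaining pebbles}\label{sec-repair}

Our first lemma realizes an arbitrary involution of a small set within one period.

\begin{lemma}\label{lem-inv}
Let $U$ be a union of $4q$ disjoint $\gamma$-rich sets, chosen independently of $F$. W.h.p., every involution $\tau$ of $V$ that fixes $U$ pointwise and moves at most $\gamma n/20$ vertices is realized in $\Lambda$ rounds inside $U\cup\operatorname{supp}(\tau)$.
\end{lemma}

\begin{proof}
Write $\Lambda=2h+1$, $k=L+\ell+1$ and $b=\lfloor\gamma n/20\rfloor$. Divide the $4q$ sets into $q$ quadruples, and for now fix one of them. Let the layers $X_1,\dots,X_h$ alternate between its first two sets, and let $X_{h+1},\dots,X_{2h}$ alternate between the other two.

A \emph{link} for a pair $(u,v)$ is a sequence $u=x_0,x_1,\dots,x_\Lambda=v$ with $x_i\in X_i$ for $0<i<\Lambda$ and $x_ix_{i+1}\in E(H)$ for all $i\ne k$. The link is \emph{open} if $x_kx_{k+1}\in F$. Consider the three tracks
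\[
(X_1,\dots,X_L)\,,\qquad(X_{k-1},\dots,X_{L+1})\,,\qquad(X_{\Lambda-1},\dots,X_{k+1})\,,
\]
of lengths $L$, $\ell$ and $\ell$, with all permutations equal to the identity. A link splits into the threads $(x_0,\dots,x_L)$, $(x_k,\dots,x_{L+1})$ and $(x_\Lambda,\dots,x_{k+1})$ of these tracks. A family of pairwise separated links is \emph{safe} if its three families of threads are safe in the sense of Lemma~\ref{lem-grow}.

Let $I$ be a set of $s$ ordered pairs with $2s$ distinct endpoints in $V\setminus U$, where $1\le s\le b$. Let $\cP$ be a safe family of links, not necessarily open, for some of these pairs. Suppose that the set $I'$ of pairs without a link satisfies $|I'|\ge sn^{-\delta}$. We claim that w.h.p., for all such $(I,\cP)$, an open link for some pair of $I'$ can be added to $\cP$ while preserving safety.

We attach a test to $(I,\cP)$. Apply Lemma~\ref{lem-grow} to the third track and the set of second entries of the pairs in $I'$. Since $D^\ell|I'|\ge sn^\delta$, we obtain a set $W\subset X_{k+1}$ with
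\[
|W|=\min\{b,\lfloor sn^\delta\rfloor\}
\]
such that each $w\in W$ has a pair $(u_w,v_w)\in I'$ and a thread from $v_w$ to $w$ that can be added safely. Let $Y$ be obtained from $X_k$ by removing the $k$-th coordinates of the links in $\cP$. Then $Y\cap W=\emptyset$ and $|Y|\ge\gamma n/2-b\ge\gamma n/30$.

Call $y\in Y$ \emph{accessible} for $w$ if one can safely add a thread starting at $u_w$ to the first track and a thread starting at $y$ to the second track, in such a way that their last vertices are adjacent in $H$. Let $E_w$ be the set of $y\in Y$ that are not accessible for $w$. Suppose that $|E_w|>n^{1-\delta}$. Then Lemma~\ref{lem-grow} and~\eqref{eq-param} give at least $b$ possible last vertices from $\{u_w\}$ in the first track, and at least $b$ from $E_w$ in the second. Two of them are adjacent by Lemma~\ref{lem-exp}(a), a contradiction. So we have defined a $(\gamma/30)$-test that does not depend on $F$. If it is passed, the required open link exists.

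By~\eqref{eq-param} we have $\Lambda\le8\nu$, and $\kappa d\le D^2$ for large $d$. So a given pair has at most $n(\kappa d)^\Lambda\le n^{17}$ links, and there are at most $n^{20s}$ choices of $(I,\cP)$ with $|I|=s$. All tests of size at least $\gamma n/30$ are passed w.h.p., by Lemma~\ref{lem-sprinkle}(b). The other tests have size $\lfloor sn^\delta\rfloor$. By Lemma~\ref{lem-sprinkle}(a), the probability that one of them fails is at most
\[
\sum_{s\ge1}n^{20s}\exp\big(-\gamma\lfloor sn^\delta\rfloor/960\big)=o(1)\,.
\]
This proves the claim, which we now assume for all $q$ quadruples.

Let $I_1$ be the set of transpositions of $\tau$, each ordered arbitrarily. For $j=1,\dots,q$, take a maximal safe family of open links for pairs of $I_j$ in the $j$-th quadruple, and let $I_{j+1}$ be the set of pairs left without a link. By the claim, $|I_{j+1}|\le n^{-\delta}|I_j|$. Hence $|I_{q+1}|\le|I_1|/n<1$, and every transposition receives a link.

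For $1\le i\le h$, let $\mu_i$ swap along the edges $x_{i-1}x_i$ and $x_{\Lambda-i+1}x_{\Lambda-i}$ of all the links. Let $\mu_{h+1}$ swap along their middle edges $x_hx_{h+1}$. These are rounds, by the choice of the layers and because links in the same quadruple are separated. The product $\mu=\mu_h\cdots\mu_1$ sends $x_0$ to $x_h$ and $x_\Lambda$ to $x_{h+1}$, for every link. Therefore $\tau=\mu^{-1}\mu_{h+1}\mu$, which uses $2h+1=\Lambda$ rounds.
\end{proof}

The next lemma changes the cycle structure of a permutation in few rounds. For a permutation $\theta$ and a set $Q$, the \emph{first return map} of $\theta$ to $Q$ sends $t\in Q$ to the first of $\theta(t),\theta^2(t),\dots$ that lies in $Q$.

\begin{lemma}\label{lem-cycle}
Let $\theta$ be a permutation supported on a set $R\subset V$, let $R'\subset R$ be $\gamma$-rich, and put $\gamma'=\gamma/(2(6q+1)^3)$. There is a $\gamma'$-rich set $X\subset R'$ with the following property. Suppose that $Q\subset R$ has size at most $\gamma'n/20$ and that
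\begin{equation}\label{eq-terminal}
t\notin R'\quad\text{and}\quad\theta^{-1}(t)\notin R'\qquad\text{for all }t\in Q\setminus X\,.
\end{equation}
Then for every permutation $t\mapsto t^*$ of $Q$ there is a permutation $\alpha$, realized in $\ell+2$ rounds inside $R$, such that the first return map of $\theta\alpha$ to $Q$ is $t\mapsto t^*$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-split} to $R'$ and $\theta$ with $k=6q+1$. Name the resulting sets $X$ and $A_j^\pm,\widetilde A_j^\pm,C_j^\pm$ for $1\le j\le q$. We call $A_j^\pm$ and $\widetilde A_j^\pm$ the \emph{inner} sets.

For each sign we define a $\gamma'$-track consisting of $q$ consecutive segments of length $\ell+1$. In the $j$-th segment the first $\ell$ sets alternate between $A_j^\pm$ and $\widetilde A_j^\pm$, and the last set is $C_j^\pm$. The permutation at the first step of each segment is $\theta^{\pm1}$, and all other permutations are the identity.

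For each $t\in Q$ in turn, we add a thread starting at $c_0^+=\theta^{-1}(t)$ to the plus track and a thread starting at $c_0^-=t^*$ to the minus track, keeping both families safe. Write $c_j^\pm$ for the vertex at the end of the $j$-th segment. Since $D^{q\ell}\ge n$, Lemma~\ref{lem-grow} offers at least $\lfloor\gamma'n/20\rfloor$ choices for each of $c_q^+$ and $c_q^-$. By Lemma~\ref{lem-exp}(a), we can choose them so that $\theta(c_q^+)$ is adjacent to $\theta^{-1}(c_q^-)$.

For each $t\in Q$ we thus obtain the following walks in $H$, where $1\le j\le q$:
\begin{align}
\theta(c_{j-1}^+)&\longrightarrow c_j^+&&\text{of length }\ell+1\,,\notag\\
\theta(c_q^+)&\longrightarrow\theta^{-1}(c_q^-)&&\text{of length }1\,,\label{eq-hops}\\
c_j^-&\longrightarrow\theta^{-1}(c_{j-1}^-)&&\text{of length }\ell+1\,.\notag
\end{align}
The interior vertices of these walks lie in the inner sets. Their starting points are the elements of $Q$ and the vertices $\theta(c_j^+)$ and $c_j^-$ with $j\ge1$. Their end points are the images of the starting points under $\theta^{-1}$.

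By Lemma~\ref{lem-split} and~\eqref{eq-terminal}, the sets $Q$, $\theta(C_j^+)$ and $C_j^-$ are pairwise disjoint. For the same reasons, neither these sets nor their images under $\theta^{-1}$ meet an inner set. The threads of each track are separated. Hence all starting points are distinct, all end points are distinct, and none of them lies in an inner set. A starting point may also be an end point.

We now perform $\ell+2$ rounds. First swap along the first edges of all the walks of length $\ell+1$. Next swap along the walks of length $1$; they form a matching because $\theta(C_q^+)$ and $\theta^{-1}(C_q^-)$ are disjoint. Then, for $i=2,\dots,\ell+1$, swap along the $i$-th edges of the walks of length $\ell+1$. The edges used in each step form a matching, by the preceding paragraph and separation.

During the second round, the pebbles on the long walks are in inner sets and are not disturbed. The pebbles on the short walks are moved in that round only. So the resulting permutation $\alpha$ maps the starting point of each walk in~\eqref{eq-hops} to its end point. The orbit of $t$ under $\theta\alpha$ therefore begins
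\[
t,\ \theta(c_1^+),\ \dots,\ \theta(c_q^+),\ c_q^-,\ \dots,\ c_1^-,\ t^*\,,
\]
and none of the intermediate terms lies in $Q$.
\end{proof}

We now combine this with the motion of the bulk.

\begin{lemma}\label{lem-repair}
There is $\eta=\eta(\gamma,q)>0$ with the following property. Let $R\subset V\setminus Z'$ be $\gamma$-rich, and let $B\subset V^+\setminus R$ satisfy $|B|\le\eta n$. Let $\rho$ be a permutation supported on $R\cup B$, and let $\varphi_1,\varphi_2$ be permutations of $V^+$ that fix $R$ pointwise. Then
\begin{equation}\label{eq-factor}
\varphi_2\varphi_1\rho=\beta\cdot\varphi_2\tau_2\cdot\omega\cdot\varphi_1\tau_1\cdot\alpha\,,
\end{equation}
where $\tau_1,\tau_2$ are involutions supported on $R$, and $\alpha$, $\omega$ and $\beta$ are realized in $\ell+6$, $4$ and $4$ rounds respectively.
\end{lemma}

\begin{proof}
Put $\gamma_0=\gamma/54$, $\gamma'=\gamma_0/(2(6q+1)^3)$ and $\eta=\gamma'/40$. We shall use the following observation three times.
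\begin{quote}
$(*)$ If $X\subset R$ is $\gamma'$-rich and $S\subset V^+\setminus R$ has size at most $\eta n$, then there are distinct vertices $x_a\in X$, for $a\in S$, such that $\prod_{a\in S}(a\ x_a)$ is realized in four rounds.
\end{quote}
To see this, let $a'=a$ if $a\in V$, and let $a'$ be the neighbor of $a$ in $Z'$ if $a\in Z$. The map $a\mapsto a'$ is at most two-to-one. By Lemma~\ref{lem-exp}(c) and Hall's theorem, there are distinct $x_a\in X$ with $x_a$ adjacent to $a'$. The transpositions with $a\in V$ form one round. Those with $a\in Z$ take three more, since the paths $a,a',x_a$ are vertex-disjoint and $(a\ x_a)=(a\ a')(a'\ x_a)(a\ a')$.

We first modify $\rho$ so that it maps $B$ into $R$. Apply Lemma~\ref{lem-split} to $R$ and $\rho$ to obtain $\gamma_0$-rich sets $R_1,R_2,R_3\subset R$. Write $\varphi=\varphi_2\varphi_1$. Applying $(*)$ to $B$ and $R_1$, and to $\varphi(B)$ and $R_2$, we find $u_a\in R_1$ and $v_a\in R_2$ for $a\in B$ such that
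\[
\alpha_1=\prod_{a\in B}(a\ u_a)\qquad\text{and}\qquad\beta=\prod_{a\in B}(\varphi(a)\ v_a)
\]
are each realized in four rounds. Put $\beta_0=\varphi^{-1}\beta\varphi=\prod_a(a\ v_a)$ and $\rho_1=\beta_0\rho\alpha_1$. For $a\in B$, let
\[
z_a=\rho_1(a)=\beta_0(\rho(u_a))\,,\qquad y_a=\rho_1^{-1}(a)=\alpha_1(\rho^{-1}(v_a))\,.
\]
The vertex $\rho(u_a)$ lies in $R\cup B$ and not in $R_2$. If it lies in $B$, then $z_a\in R_2$; otherwise $z_a\in R\cap\rho(R_1)$. In both cases $z_a\in R\setminus R_3$. By the symmetric argument, $y_a\in R\setminus R_3$. Define
\[
\omega_1=\prod_{a\in B}(a\ z_a)\,,\qquad\theta=\omega_1\rho_1\,.
\]
Then $\theta$ fixes $B$ pointwise, so it is supported on $R$, and $\theta^{-1}(z_a)=y_a$.

Next we adjust the cycles of $\theta$. Let $X\subset R_3$ be given by Lemma~\ref{lem-cycle} with $R'=R_3$. Applying $(*)$ to $\varphi_1(B)$ and $X$, we find $x_a\in X$ such that $\omega=\prod_a(\varphi_1(a)\ x_a)$ is realized in four rounds. Put $\omega_0=\varphi_1^{-1}\omega\varphi_1=\prod_a(a\ x_a)$. The set $Q=\{x_a,z_a:a\in B\}$ has $2|B|\le\gamma'n/20$ elements and satisfies~\eqref{eq-terminal}. So there is a permutation $\alpha_2$, realized in $\ell+2$ rounds inside $R$, such that the first return map of $\theta\alpha_2$ to $Q$ exchanges $x_a$ and $z_a$ for every $a$. In other words, $x_a$ and $z_a$ lie on the same cycle of $\theta\alpha_2$, and different $a$ give different cycles.

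On each cycle $c_i\mapsto c_{i+1}$ of $\theta\alpha_2$ in $R$, define $\tau_2$ to be a reflection $c_i\mapsto c_{j-i}$. If the cycle contains $x_a$ and $z_a$, choose $j$ so that $\tau_2$ exchanges them. Then $\tau_1=\tau_2\theta\alpha_2$ acts on this cycle by $c_i\mapsto c_{j-i-1}$. Thus $\tau_1$ and $\tau_2$ are involutions supported on $R$, and
\[
\theta\alpha_2=\tau_2\tau_1\,,\qquad\omega_1=\tau_2\omega_0\tau_2\,.
\]
It follows that $\rho_1\alpha_2=\omega_1\theta\alpha_2=\tau_2\omega_0\tau_1$. With $\alpha=\alpha_2^{-1}\alpha_1$ we obtain
\[
\varphi\rho=\varphi\beta_0\rho_1\alpha_1=\beta\,\varphi_2\varphi_1\,\tau_2\omega_0\tau_1\,\alpha\,.
\]
Finally, $\varphi_1$ commutes with $\tau_2$ because their supports are disjoint, and $\varphi_1\omega_0=\omega\varphi_1$. This gives~\eqref{eq-factor}.
\end{proof}

\section{Proof of Theorems~\ref{thm-gnp} and~\ref{thm-reg}}

We first assemble the upper bound for perturbed expanders.

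\begin{proof}[Proof of Proposition~\ref{prop-main}]
Choose $q\ge8$ so that $(2+13\delta)/(1-\delta)\le2+\eps$. Apply Lemma~\ref{lem-split}, with $\theta=\mathrm{id}$, to find $100q^2$ disjoint $\gamma_1$-rich subsets of $V\setminus Z'$, where $\gamma_1$ depends only on $q$ and $\kappa$. The $8q+1$ smallest of them have size at most $n/(50q^2)$. Let $U_1$ and $U_2$ be disjoint unions of $4q$ of these small sets each. Split the remaining small set again, into $\lceil20/\gamma_1\rceil$ rich subsets, and let $R$ be the smallest.

Then $R$ is $\gamma_2$-rich for a constant $\gamma_2$, we have $|R|\le\gamma_1n/20$, and each of $R,U_1,U_2$ has size at most $\delta n/8$. These sets do not depend on $F$. Let $\eta=\eta(\gamma_2,q)$ be given by Lemma~\ref{lem-repair}. All constants chosen so far depend only on $\eps$ and $\kappa$. Take $K$ and $d_0$ large enough that w.h.p.\ the conclusion of Lemma~\ref{lem-bulk} holds, and the conclusion of Lemma~\ref{lem-inv} holds for both $U_1$ and $U_2$. Assume these conclusions.

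Given a permutation $\pi$ of $V^+$, take $\sigma,\varphi_1,\varphi_2$ from Lemma~\ref{lem-bulk}, and put $\rho=(\varphi_2\varphi_1)^{-1}\pi\sigma^{-1}$. The set $B$ of vertices outside $R$ that $\rho$ moves has size at most $\eta n$. By Lemma~\ref{lem-repair},
\[
\pi=\beta\cdot\varphi_2\tau_2\cdot\omega\cdot\varphi_1\tau_1\cdot\alpha\cdot\sigma\,.
\]
The involution $\tau_i$ is realized in $\Lambda\le T$ rounds inside $R\cup U_i$, while $\varphi_i$ is realized in $T$ rounds inside the complement of this set. So $\varphi_i\tau_i$ is realized in $T$ rounds. By~\eqref{eq-param}, the total number of rounds is at most
\[
2T+\ell+16\le2(1+\delta)\big((1+4\delta)\nu+7\big)+2\delta\nu+21\le(2+13\delta)\nu+40\,.
\]
Since $\nu\le(1-\delta)^{-1}\log_dn$, the proposition follows.
\end{proof}

The lower bounds come from a standard counting argument.

\begin{lemma}\label{lem-count}
If a graph $G$ has $n$ vertices and at most $\Delta n/2$ edges, where $\Delta\ge1$, then
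\[
\rt(G)\ge\frac{2(\log n-1)}{\log\Delta+1}\,.
\]
\end{lemma}

\begin{proof}
The number of matchings is at most
\[
\sum_{j\le n/2}\binom{|E(G)|}{j}\le\Delta^{n/2}(1+1/\Delta)^{\Delta n/2}\le(e\Delta)^{n/2}\,.
\]
Hence $(e\Delta)^{n\rt(G)/2}\ge n!\ge(n/e)^n$.
\end{proof}

It remains to find a spanning perturbed expander in each random graph. This suffices, since adding edges cannot increase the routing number.

\begin{proof}[Proof of Theorem~\ref{thm-gnp}]
W.h.p.\ $G_n$ has at most $dn$ edges, and $d\to\infty$. So the lower bound follows from Lemma~\ref{lem-count}.

For the upper bound, let $K$ be given by Proposition~\ref{prop-main} for $\eps/2$ and an absolute constant $\kappa$ specified below. Put $p_0=p-10K/n$ and $\bar d=np_0$. We can couple $G_n$ so that it contains independent graphs $G^{(0)}\sim\mathcal G(n,p_0)$ and $G^{(1)},\dots,G^{(K)}\sim\mathcal G(n,10/n)$.

Since $\bar d-\log n\to\infty$, w.h.p.\ $G^{(0)}$ has no isolated vertex and has maximum degree at most $10\bar d$. By \cite[Theorem~5.2]{LR15}, which applies whenever $\bar d\ge\log n$, its adjacency matrix $A$ satisfies $\|A-\mathbb EA\|\le C\sqrt{\bar d}$ w.h.p., for an absolute constant $C$.

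Let $Z$ be the set of vertices of degree less than $\bar d/100$ in $G^{(0)}$. By the Chernoff bound, a given vertex has fewer than $\bar d/100$ neighbors outside a given set of at most five vertices with probability at most $e^{-0.9\bar d}$. Hence $\mathbb E|Z|\le n^{0.1}$. Moreover, the expected number of paths of length between $1$ and $4$ with both ends in $Z$ is $O(n\bar d^{\,4}e^{-1.8\bar d})=o(1)$. So w.h.p.\ $|Z|\le n^{1/4}$, and the vertices of $Z$ are at pairwise distance at least $5$.

Condition on a graph $G^{(0)}$ with all these properties. Choose one neighbor of each vertex of $Z$. These neighbors are distinct and lie outside $Z$; call their set $Z'$. Let $V$ be the complement of $Z$, and put $n'=|V|$, $H=G^{(0)}[V]$ and $d'=p_0n'$. Every vertex of $V$ has at most one neighbor in $Z$ and at most one in $Z'$, so it has at least $\bar d/100-2$ neighbors in $V\setminus Z'$. For $X,Y\subset V$, the spectral bound gives
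\[
\big|e(X,Y)-p_0|X||Y|\big|\le(C\sqrt{\bar d}+1)\sqrt{|X||Y|}\,.
\]
Thus, for an absolute constant $\kappa$, the graph $H$ is a $(d',\kappa)$-expander and $V\setminus Z'$ is $(1/\kappa)$-rich.

The probability that $G^{(i)}[V]$ has an independent set of size at least $n'/2$ is at most $2^ne^{-(5/4+o(1))n}=o(1)$. If it has none, then it contains a matching with $\lfloor n'/4\rfloor$ edges. Choose one such matching $M_i$ uniformly at random, using the complete graph on $V$ instead if $G^{(i)}[V]$ has no such matching. By symmetry, $M_1,\dots,M_K$ are independent and uniform. Hence w.h.p.\ $G_n$ contains a spanning subgraph distributed as in Definition~\ref{def-model}. As $d'\to\infty$ and $\log_{d'}n'=(1+o(1))\log_dn$, Proposition~\ref{prop-main} gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-reg}]
The lower bound is Lemma~\ref{lem-count} with $\Delta=d$.

Let $K$ be given by Proposition~\ref{prop-main} for $\eps/2$ and $\kappa=2$, and put $d'=d-2K$. Take a uniformly random $d'$-regular graph $H$ and $K$ uniformly random Hamilton cycles on the same vertex set, all independent. For fixed $d$, they are pairwise edge-disjoint with probability bounded away from zero. Conditioned on this event, their union is contiguous to the uniformly random $d$-regular graph; see \cite[Section~9.5]{JLR00} or \cite[Section~4]{Wor99}. It therefore suffices to bound the routing number of the unconditioned union w.h.p.

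By Friedman's theorem~\cite{Fri08}, w.h.p.\ all nontrivial eigenvalues of $H$ have absolute value at most $2\sqrt{d'}$. The expander mixing lemma then shows that $H$ is a $(d',2)$-expander, and we may take $Z'=\emptyset$. In each Hamilton cycle choose a uniformly random matching with $\lfloor n/4\rfloor$ edges. By symmetry these are independent uniform matchings of the complete graph. For large $d$, Proposition~\ref{prop-main} now shows that w.h.p.\ the routing number is at most
\[
(2+\eps/2)\log_{d'}n+40\le(2+\eps)\log_dn\,.\qedhere
\]
\end{proof}

\end{document}
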